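\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6in,textheight=8.5in,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Mal}{Mal'tsev}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\W}{\mathcal W_\pi}
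\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\title[Counting dichotomies for automata and matrix weights]{Counting dichotomies for automatic constraints, matrix weights, and graphoid automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complexity of exact counting for constraints described by finite automata. For every finite set of nondeterministic or algebraically weighted automata, the partition function is computable in polynomial time or is $\sharpP$-hard, and the criterion is decidable. The algorithm rests on a weighted form of the few-subpowers property. Every $k$-ary function generated by a language that satisfies the criterion can be evaluated in polynomial time from a frame of its support and $O(k^2)$ of its values. For every other language, representations of this kind need exponential size. We then prove a dichotomy for counting constraint satisfaction with weights in an arbitrary finite-dimensional algebra over the algebraic numbers. This extends the theorem of Cai and Chen to weights that do not commute. As a consequence, counting the accepting runs of any fixed graphoid automaton is in $\FP$ or is $\sharpP$-complete.
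\end{abstract}
\maketitle

\section{Introduction}

A compact representation of a solution relation records which boundary assignments extend to solutions. It does not record how many extensions they have. Counting requires these multiplicities, and the table that lists them has exponential size. For constraints described by automata, the table of a single constraint is already too large to write down.

For a fixed finite language with commuting weights, exact counting is well understood. Bulatov proved the dichotomy for relations \cite{Bul13}, and Dyer and Richerby gave another proof with a decidable criterion \cite{DR13}. Cai, Chen, and Lu treated nonnegative weights \cite{CCL16}, and Cai and Chen treated algebraic complex weights \cite{CC17}. Liu and Meng recently showed that the Cai--Chen criterion is decidable and that one of its three conditions implies the other two \cite{LM26}.

Automatic constraint satisfaction was introduced by Gong, Wang, Khoussainov, and Bulatov \cite{GWKB26}. Kalampakas proved that its decision problem is tractable in the presence of an edge polymorphism, and applied this to graphoid automata \cite{Kal26}. He also exhibited a three-state graphoid automaton with a \Mal\ polymorphism whose counting problem is hard. Section~8 of that paper asks for which polymorphisms and transition languages the extension multiplicities have efficient representations. We answer this question and prove counting dichotomies for both automaton models.

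The answer is governed by one condition. Call a language \emph{balanced} if every matrix that it generates has rectangular support and has only roots of unity as cross ratios. We show that a $k$-ary function generated by a balanced language is determined by its support and by its values at $O(k^2)$ test tuples. Every other nonzero value is a monomial in the test values, and the monomial can be found in polynomial time. Products and sums can be carried out on these \emph{weighted frames}. For an unbalanced language, any representation by sample values and additional bits has exponential size. These statements hold for arbitrary complex weights and use no complexity assumption.

Two special cases of the representation were known. With nonnegative weights, a generated function is a product of unary functions on its support \cite{CCL16}. On the Boolean domain, the tractable functions have explicit product or quadratic forms \cite{CLX14}. The general algorithm of Cai and Chen evaluates a marginal by descending to an assignment of the whole instance, so its data grow with the instance. The number of entries in a weighted frame is bounded in terms of the boundary alone.

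Weighted frames can be compiled from NFAs and from weighted automata. It follows that automatic counting is in $\FP$ for balanced languages and is $\sharpP$-hard otherwise. Over a fixed domain, balance is decidable in polynomial time for weighted automata and is $\mathsf{PSPACE}$-complete for NFAs.

Graphoid automata need a further argument, because each of their two regular languages is applied only once. The language $0^*10^*$ is hard when it may be applied repeatedly, whereas a single application leaves only linearly many cases. We treat this situation by allowing the weights to lie in a finite-dimensional algebra, where they are multiplied in the order given by the instance. Our main complexity theorem, Theorem~\ref{thm:matrix}, says that every such problem is in $\FP$ or is $\sharpP$-hard. The proof removes the radical, compresses the weights by an idempotent of least rank, and extracts scalar constraints by averaging over conjugations. The remaining scalar constraints have unbounded arity, and the algorithm for automatic constraints evaluates them.

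The closest earlier classifications concern other models. Bulatov and Marx treat global cardinality constraints \cite{BM10}. The determinant over a finite-dimensional algebra is classified in \cite{CHSS11,Bla15}, where nilpotency of the radical plays the same algorithmic role as here. A recent preprint gives a dichotomy for Holant problems on all finite domains \cite{Hol26}. A Holant instance may contain any number of chains of matrix-valued vertices, while our instances contain one.

Several techniques are borrowed. The description of balance by a permutation follows the method of Lov\'asz \cite{Lov67}, as used in \cite{DR13,CCL16,You22,LM26}. Proportionality classes of rows are central in \cite{CC17}, and \cite{LM26} realizes proportionality as the support of a generated function. Pinning by M\"obius inversion goes back to \cite{BD07}. Finite groups of gadget matrices also organize the study of Boolean Holant problems \cite{Xia26}. The main new results are the weighted frames, their converse, and the dichotomies for automata and matrix weights.

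\section{Weighted constraints and balancing permutations}\label{sec:balance}

Fix a finite set $D$ of size $d\geq2$. A \emph{language} is a possibly infinite set $\cF$ of functions $f:D^r\to\CC$ with $r\geq0$. A relation $R$ is identified with its indicator $1_R$. We write $\supp f$ for the set on which $f$ is nonzero, and $f^-$ for the function equal to $1/f$ on $\supp f$ and to zero elsewhere.

An instance $\cI$ has a finite variable set $V$ and a list of constraints $(f_j,\mathbf v_j)$, where $f_j\in\cF$ and $\mathbf v_j$ is a tuple of variables. Its \emph{boundary function} on $\mathbf b\in V^k$ is
\begin{equation}\label{eq:boundary}
 Z_{\cI,\mathbf b}(x)=\sum_{\substack{h:V\to D\\ h(\mathbf b)=x}}\ \prod_j f_j(h(\mathbf v_j)).
\end{equation}
Scopes and boundary lists may repeat variables. The empty list gives the partition function $Z(\cI)$. Let $\gen\cF$ be the set of all boundary functions. It contains equality and is closed under pointwise products, substitution of variables, and summation over a variable. Hardness always refers to polynomial-time Turing reductions, and each algorithm computes in a fixed number field.

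Dividing the coordinates of a function into two groups turns it into a matrix $F$. For rows $a,b$ and columns $c,c'$ with $F(a,c)F(a,c')F(b,c)\neq0$, the \emph{cross ratio} is
\[
 \frac{F(a,c)F(b,c')}{F(a,c')F(b,c)}.
\]

\begin{defi}
A language $\cF$ is \emph{balanced} if all cross ratios of all matrices obtained from $\gen\cF$ are roots of unity. It is \emph{$L$-balanced} if they are all $L$th roots of unity.
\end{defi}

Zero is not a root of unity. In a balanced language, two rows of a generated matrix therefore have equal or disjoint supports. For nonnegative weights the definition is the balance condition of \cite{CCL16}. Being $L$-balanced is equivalent to the identity
\begin{equation}\label{eq:identity}
 F(a,c)F(a,c')F(b,c)\Bigl(\bigl(F(a,c')F(b,c)\bigr)^L-\bigl(F(a,c)F(b,c')\bigr)^L\Bigr)=0.
\end{equation}

\begin{defi}
Let $L\geq1$ and $N=2L+3$, and write $a^{[L]}$ for $L$ copies of $a$. An \emph{$L$-balancing permutation} is a permutation $\pi=(\pi_1,\ldots,\pi_N)$ of $D^N$ such that, for all $a,b\in D$,
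\begin{equation}\label{eq:pi}
 \begin{aligned}
 \pi(a,a,b,a^{[L]},b^{[L]})&=(a,a,b,a^{[L]},b^{[L]}),\\
 \pi(a,b,a,b^{[L]},a^{[L]})&=(a,b,a,a^{[L]},b^{[L]}).
 \end{aligned}
\end{equation}
It \emph{preserves} $f:D^r\to\CC$ if, with each $\pi_i$ acting coordinatewise,
\begin{equation}\label{eq:preserve}
 \prod_{i=1}^N f(x^i)=\prod_{i=1}^N f\bigl(\pi_i(x^1,\ldots,x^N)\bigr)
 \qquad(x^1,\ldots,x^N\in D^r).
\end{equation}
The set of functions preserved by $\pi$ is denoted by $\W$.
\end{defi}

The algebra $\mathbf A=(D;\pi_1,\ldots,\pi_N)$ is idempotent. By a \emph{subpower} we mean a subuniverse of a finite power of $\mathbf A$. By~\eqref{eq:pi}, the term operation
\[
 m(x,y,z)=\pi_N(y,x,z,x^{[L]},z^{[L]})
\]
satisfies the \Mal\ identities $m(x,y,y)=m(y,y,x)=x$.

\begin{lem}[Closure]\label{lem:closure}
We have $\gen\W=\W$, and $\W$ is $L$-balanced. If $f\in\W$, then $f^-\in\W$ and $\supp f$ is a subpower. The indicator of every subpower belongs to $\W$.
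\end{lem}
\begin{proof}
A product of $N$ values of a boundary function is a sum over maps $H:V\to D^N$ with prescribed boundary values. The bijection $H\mapsto\pi\circ H$ preserves the summands, which proves $\gen\W=\W$. Applying~\eqref{eq:preserve} to the tuples $(a,c),(a,c'),(b,c),(a,c')^{[L]},(b,c)^{[L]}$ gives~\eqref{eq:identity}. The assertions about $f^-$ and $\supp f$ follow directly from~\eqref{eq:preserve}. If $R$ is a subpower, then $\pi$ maps the finite set $R^N$ injectively into itself. It therefore permutes both $R^N$ and its complement, and preserves $1_R$.
\end{proof}

\begin{lem}[Existence]\label{lem:existence}
Every $L$-balanced language is preserved by an $L$-balancing permutation.
\end{lem}
\begin{proof}
Put $Y=D^N$. The rules~\eqref{eq:pi} define an injection $\iota:P\to Y$ on a subset $P=P_1\mathbin{\dot\cup}P_2$ of $Y$. Here $P_1$ consists of the arguments of the first rule, and $P_2$ of the nonconstant arguments of the second. For an instance $\cI$ on the variable set $Y$ and a map $H:Y\to Y$, let $w_H(\cI)$ be the product of the weights of the $N$ coordinate assignments of $H$.

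Fix a partition of $Y$ and identify the variables within each block. Take the boundary function on $P$, with row coordinates $P_1$ and column coordinates $P_2$. Let $a,b\in D^{P_1}$ read the first and third entries of the points of $P_1$. Let $c,c'\in D^{P_2}$ read the first and second entries of the points of $P_2$. Then~\eqref{eq:identity} says that
\begin{equation}\label{eq:lovasz}
 \sum_{H|_P=\mathrm{id}}w_H(\cI)=\sum_{H|_P=\iota}w_H(\cI),
\end{equation}
where $H$ ranges over maps that are constant on the blocks. By M\"obius inversion on the partition lattice, \eqref{eq:lovasz} also holds with $H$ ranging over permutations of $Y$.

Instances on $Y$ form a monoid under concatenation of constraint lists, and each $w_H$ is a monoid homomorphism to $(\CC,\cdot)$. Distinct homomorphisms are linearly independent. Since $w_{\mathrm{id}}$ has a positive coefficient on the left, some permutation $\pi$ extending $\iota$ has $w_\pi=w_{\mathrm{id}}$. On instances with one constraint, this equality is~\eqref{eq:preserve}.
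\end{proof}

The next lemma supplies the algebraic identity on which the representation theorem is based.

\begin{lem}[Affine ratios]\label{lem:affine}
Let $F\in\W$ be viewed as a matrix with $n$ columns.
\begin{enumerate}
\item[(a)] Write $x\sim x'$ if the rows $x,x'$ are nonzero and proportional. Then $\sim$ is a subpower and has at most $n$ classes.
\item[(b)] Fix columns $c,c'$, and put $\rho(x)=F(x,c')/F(x,c)$ on the subpower $X$ of rows that are nonzero at both. For $x,y,z\in X$,
\[
 \rho(m(x,y,z))=\rho(x)\rho(y)^{-1}\rho(z).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) The function $G(x,x')=\sum_cF(x,c)F^-(x',c)$ belongs to $\W$. It vanishes unless the two rows have the same nonempty support $B$. In that case balance gives $F(x,c)/F(x',c)=\lambda\zeta_c$ for $c\in B$, where $\lambda\neq0$ and each $\zeta_c$ is a root of unity. With $\sigma=\sum_{c\in B}\zeta_c$,
\[
 G(x,x)=G(x',x')=|B|,\qquad G(x,x')=\lambda\sigma,\qquad G(x',x)=\lambda^{-1}\overline\sigma.
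\]
If $\sigma\neq0$, then balance of $G$ makes the positive number $|B|^2/|\sigma|^2$ a root of unity. Hence $|\sigma|=|B|$, and all $\zeta_c$ are equal. Conversely, equal $\zeta_c$ give $\sigma\neq0$. Thus $\sim$ is the support of $G$. On representatives of its classes, $G$ is an invertible diagonal matrix of rank at most $n$.

(b) Apply (a) to the matrix $((x,x'),c)\mapsto F(x,c)F(x',c)$. Its rows satisfy
\[
 (x,y)\sim(y,x),\qquad(y,y)\sim(y,y),\qquad(z,y)\sim(z,y).
\]
Applying $m$ gives $(m(x,y,z),y)\sim(z,x)$. Compare the entries in columns $c$ and $c'$.
\end{proof}

\begin{thm}[Balancing permutations]\label{thm:criterion}
Let $L=\operatorname{lcm}(1,\ldots,d)$. A language is balanced if and only if it is preserved by an $L$-balancing permutation. In particular, there are only finitely many maximal balanced languages on $D$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:closure} and~\ref{lem:existence}, it suffices to show that a balanced language is $L$-balanced. A given boundary function $F$ is generated by a finite sublanguage. The values of this sublanguage generate a field with finitely many roots of unity. Hence the sublanguage is $L'$-balanced for some $L'$, and is preserved by an $L'$-balancing permutation. We use Lemma~\ref{lem:affine} for that permutation.

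A cross ratio of $F$ has the form $\omega=\rho(b)/\rho(a)$. Set $x^0=a$ and $x^{t+1}=m(x^t,a,b)$, so that $\rho(x^t)=\rho(a)\omega^t$. Each coordinate of $x^t$ follows an orbit of a map $D\to D$. Therefore $x^{d+L}=x^d$, and $\omega^L=1$.
\end{proof}

From now on, $L=\operatorname{lcm}(1,\ldots,d)$ and we omit it from the terminology. For hardness we use two lemmas of Cai and Chen. The second rests on the dichotomy of Bulatov and Grohe.

\begin{thm}[{\cite[Lemmas 1 and 3 of the arXiv version]{CC17}}]\label{thm:cc}
Let $F$ be a fixed square matrix with algebraic entries, used as a binary constraint. Counting the assignments of a prescribed weight reduces to computing partition functions over $\{F\}$. If $F$ is nonnegative and has two nonproportional rows with intersecting supports, then computing these partition functions is $\sharpP$-hard.
\end{thm}

\begin{cor}\label{cor:hard}
An unbalanced language with algebraic values has a finite subset whose partition function is $\sharpP$-hard.
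\end{cor}
\begin{proof}
Choose a generated matrix $F$ with a cross ratio $\omega$ that is not a root of unity. After adding dummy coordinates, it is a binary function on some $D^r$. Its partition function reduces to that of the finite sublanguage generating it, by replacing each variable with $r$ variables.

Let $\Gamma$ be the multiplicative group generated by the nonzero entries of $F$. Choose a homomorphism $\nu:\Gamma\to\ZZ$, with $\nu(\omega)\neq0$ if $\omega\neq0$. Replace each nonzero entry $z$ by $2^{\nu(z)}$. The new matrix is hard by Theorem~\ref{thm:cc}. An instance over $\{F\}$ has polynomially many possible assignment weights, and their multiplicities determine its partition function over the new matrix. The first part of Theorem~\ref{thm:cc} completes the reduction.
\end{proof}

\section{Weighted frames}\label{sec:frames}

Fix a balancing permutation $\pi$. A \emph{fork} of $R\subseteq D^k$ is a triple $(i,a,b)$ for which two tuples of $R$ agree before position $i$ and have the entries $a,b$ there. A \emph{frame} of an $m$-closed relation is a subset formed by choosing one such pair for each fork. It has at most $2kd^2$ tuples.

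\begin{thm}[{\cite{BD06}; see \cite[Lemmas 3.1 and 3.4--3.6]{Kal26}}]\label{thm:frames}
From frames of $m$-closed relations one can compute, in polynomial time, frames for products, identifications of two coordinates, restrictions of a prefix to given values, and ordered projections. Given a frame of $R\subseteq D^k$ and $x\in R$, one can find in polynomial time frame tuples $x^0,u^i,v^i$ such that the recursion $x^i=m(x^{i-1},u^i,v^i)$ ends with $x^k=x$.
\end{thm}

We can thus compute a frame of any relation defined from framed relations and singletons by conjunction and existential quantification. We can also test membership and find lexicographically least tuples. We always choose the least witness pair for each fork, so that the frame depends only on the relation.

For each subalgebra $B$ of $\mathbf A$, fix congruences
\[
 B^2=\theta_B^0\supseteq\theta_B^1\supseteq\cdots\supseteq\theta_B^{d-1}=\{(b,b):b\in B\}
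\]
with no congruence strictly between consecutive members. Repetitions are allowed. Let $R\subseteq D^k$ be a nonempty subpower, where $k\geq1$, and let $A_j$ be its projection to coordinate $j$. Define congruences of $R$ by
\[
 \theta_j^t=\{(u,v)\in R^2:(u_j,v_j)\in\theta_{A_j}^t\},\qquad
 \beta_t=\bigcap_{j=1}^k\theta_j^t.
\]
Then $\beta_0=R^2$ and $\beta_{d-1}$ is equality. For $1\leq t<d$, choose an inclusion-minimal set $J_t$ of coordinates with $\beta_{t-1}\cap\bigcap_{j\in J_t}\theta_j^t=\beta_t$. For $j\in J_t$ and $a,b\in A_j$, put
\[
 \gamma_{t,j}=\beta_{t-1}\cap\bigcap_{i\in J_t\setminus\{j\}}\theta_i^t,\qquad
 P_{t,j}^{a,b}=\{(u,v)\in\gamma_{t,j}:(u_j,a),(v_j,b)\in\theta_{A_j}^t\}.
\]
These are subpowers of arity $2k$, and Theorem~\ref{thm:frames} computes their frames. To find $J_t$, delete unnecessary coordinates in increasing order. Each required inclusion can be tested on a frame.

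\begin{defi}
The \emph{test set} $T(R)$ consists of the least tuple of $R$ and both components of every pair in the frames of the relations $P_{t,j}^{a,b}$. The \emph{weighted frame} of $f\in\W$ consists of the frame of $R=\supp f$ and the values of $f$ on $T(R)$. A zero function is stored as a flag, and a nullary function as a number.
\end{defi}

There are at most $(d-1)kd^2$ relations $P_{t,j}^{a,b}$, each with at most $4kd^2$ frame pairs. Hence $|T(R)|\leq8d^5k^2$. We recover the other values of $f$ through the ratios $\Delta_f(u,v)=f(v)/f(u)$.

\begin{lem}[Paths]\label{lem:paths}
Given $(u,u')\in\beta_{t-1}$, one can find in polynomial time a sequence $u=u^0,\ldots,u^s$ with $s\leq k$ such that each consecutive pair lies in some $\gamma_{t,j}$ and $(u^s,u')\in\beta_t$.
\end{lem}
\begin{proof}
Let $j\in J_t$. We have $\gamma_{t,j}\subseteq\theta_j^{t-1}$, and minimality of $J_t$ gives $\gamma_{t,j}\not\subseteq\theta_j^t$. By the correspondence theorem, no congruence of $R$ lies strictly between $\theta_j^t$ and $\theta_j^{t-1}$. Congruences of a \Mal\ algebra permute, so
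\[
 \gamma_{t,j}\circ\theta_j^t=\theta_j^{t-1}\supseteq\beta_{t-1}.
\]
There is therefore a tuple $v$ with $(u,v)\in\gamma_{t,j}$ and $(v,u')\in\theta_j^t$, and Theorem~\ref{thm:frames} finds one. Passing from $u$ to $v$ preserves the $\beta_{t-1}$-class, and preserves the $\theta_i^t$-class for every other $i\in J_t$. Make one such step for each $j\in J_t$.
\end{proof}

The ratio $\Delta_f$ need not be affine on $P_{t,j}^{a,b}$. We show that its deviation from being affine is a product of boundedly many ratios from the next congruence.

\begin{lem}[Local correction]\label{lem:correction}
There is a constant $C$, depending only on $\pi$, with the following property. Let $p^1,p^2,p^3\in P_{t,j}^{a,b}$ and $p^4=m(p^1,p^2,p^3)$. One can find in polynomial time at most $C$ pairs $q^l\in\beta_t$ such that every $f\in\W$ with support $R$ satisfies
\begin{equation}\label{eq:correction}
 \Delta_f(p^4)=\Delta_f(p^1)\,\Delta_f(p^2)^{-1}\,\Delta_f(p^3)\prod_l\Delta_f(q^l).
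\end{equation}
\end{lem}
\begin{proof}
Write $p^i=(u^i,v^i)$, and let $S$ be the subalgebra of $R$ generated by the six components of $p^1,p^2,p^3$. Two coordinates that agree on these generators agree on $S$. Hence $|S|\leq d^{d^6}$, and $S$ can be listed. In the free abelian group $\ZZ^S$ with basis elements $[x]$, let $\Lambda$ be generated by
\begin{align}
 &\sum_{i=1}^N[x^i]-\sum_{i=1}^N[\pi_i(x^1,\ldots,x^N)]&&(x^1,\ldots,x^N\in S),\label{eq:genone}\\
 &[z]-[y]&&((y,z)\in\beta_t\cap S^2).\label{eq:gentwo}
\end{align}
Put $\delta_i=[v^i]-[u^i]$ and $\xi=\delta_4-\delta_1+\delta_2-\delta_3$. We claim that $\xi\in\Lambda$.

Otherwise there is a homomorphism $g:\ZZ^S\to\CC^\times$ that is trivial on $\Lambda$ and has $g(\xi)\neq1$. Regard $g$ as a function on $S$, and extend it by zero to $D^k$. Since $\pi$ permutes $S^N$ and $g$ is trivial on~\eqref{eq:genone}, we have $g\in\W$. Consider the subpower
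\[
 E=\{(u,c,v)\in S\times A_j\times S:(u,v)\in\gamma_{t,j},\ (v_j,c)\in\theta_{A_j}^t\}
\]
and the function
\[
 F(u,c)=\Bigl(\sum_v1_E(u,c,v)g(v)\Bigr)\Bigl(\sum_v1_E(u,c,v)\Bigr)^-.
\]
Lemma~\ref{lem:closure} gives $F\in\W$. For fixed $u,c$, any two admissible tuples $v$ are related by $\gamma_{t,j}\cap\theta_j^t=\beta_t$. They have the same value under $g$, by~\eqref{eq:gentwo}. Thus $F(u,c)=g(v)$ whenever $(u,c,v)\in E$. In particular,
\[
 F(u^i,a)=g(u^i),\qquad F(u^i,b)=g(v^i)\qquad(1\leq i\leq4).
\]
Lemma~\ref{lem:affine}(b), applied to the columns $a,b$, now gives $g(\xi)=1$. This contradiction proves the claim.

Express $\xi$ as an integer combination of~\eqref{eq:genone} and~\eqref{eq:gentwo}. Since $|S|$ is bounded, only finitely many integer linear systems arise in this way. A solution of bounded size can therefore be found in constant time once $S$ and its operations have been listed. Every $f\in\W$ with support $R$ defines a homomorphism $\ZZ^S\to\CC^\times$ that is trivial on~\eqref{eq:genone}. Applying it to the combination gives~\eqref{eq:correction}, where a negative coefficient is absorbed by reversing the pair.
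\end{proof}

\begin{thm}[Weighted frames]\label{thm:weighted}
Given a frame of a nonempty subpower $R\subseteq D^k$ and a tuple $x\in R$, one can compute in polynomial time integers $n_y$ with $\sum_y|n_y|=O(k^{2d-2})$ such that
\[
 f(x)=\prod_{y\in T(R)}f(y)^{n_y}
\]
for every $f\in\W$ with support $R$. In particular, a member of $\W$ is determined by its weighted frame.
\end{thm}
\begin{proof}
By downward induction on $t$, we express $\Delta_f(u,u')$ for $(u,u')\in\beta_t$ as a product of at most $c_t$ ratios of test values. For $t=d-1$ we have $u=u'$ and take $c_t=0$.

Let $(u,u')\in\beta_{t-1}$. Lemma~\ref{lem:paths} factors its ratio into one ratio from $\beta_t$ and at most $k$ ratios from the congruences $\gamma_{t,j}$. Each pair of the latter kind belongs to some $P_{t,j}^{a,b}$. By Theorem~\ref{thm:frames}, it is obtained from the frame of that relation by a chain of $2k$ applications of $m$. Apply Lemma~\ref{lem:correction} along the chain. This expresses its ratio through $4k+1$ ratios of test values and at most $2kC$ ratios from $\beta_t$. Consequently we may take
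\[
 c_{t-1}=k(4k+1)+(2Ck^2+1)c_t.
\]
The recursion has depth $d-1$ and polynomial branching, and none of its choices depends on $f$. Finally, $f(x)=f(y)\Delta_f(y,x)$ for the least tuple $y$ of $R$.
\end{proof}

\section{Counting with automatic constraints}\label{sec:automatic}

To construct the weighted frame of $f\in\W$, it suffices to evaluate $f$ and to have a frame of its support. We obtain the latter from \emph{pinned searches}. Such a search receives a partial assignment and returns a tuple of the relation extending it, if there is one.

\begin{lem}\label{lem:search}
A frame of an $m$-closed relation $R\subseteq D^k$ can be computed with $O(kd^2)$ pinned searches and polynomial additional time.
\end{lem}
\begin{proof}
For each $i$ and $a$, search for $u\in R$ with $u_i=a$. For each $b$, search for a tuple that agrees with $u$ before $i$ and has $b$ at position $i$. If $y,z$ witness the fork $(i,a,b)$, then $m(u,y,z)$ is such a tuple. Hence every fork is found. Theorem~\ref{thm:frames} then supplies the least witnesses.
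\end{proof}

\begin{prop}[Weighted calculus]\label{prop:calculus}
Pointwise products, substitutions of variables, and summation over one variable can be performed on weighted frames. The number of elementary steps, field operations, and zero tests is polynomial in the arities. Over a fixed number field, the operations take polynomial time.
\end{prop}
\begin{proof}
In each case, Theorem~\ref{thm:weighted} evaluates the new function at any given tuple. For products and substitutions, Theorem~\ref{thm:frames} gives a frame of the support.

Let $g(x)=\sum_{a\in D}f(x,a)$, and view $f$ as a matrix with $d$ columns. Cancellation may make $\supp g$ smaller than the relation $X$ of nonzero rows. We implement a pinned search in $\supp g$. First compute a frame of the relation $X'$ of tuples in $X$ that satisfy the pins. Keep one frame tuple from each proportionality class that occurs. Apply $m$ to triples of kept tuples, and keep a result whenever its class is new.

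By Lemma~\ref{lem:affine}(a), at most $d$ tuples are kept. Proportionality is compatible with $m$, and the frame generates $X'$, so every class meeting $X'$ is reached. Whether $g(x)$ vanishes depends only on the class of $x$. It therefore suffices to evaluate $g$ at the kept tuples. Now apply Lemma~\ref{lem:search}.
\end{proof}

Gluing two instances along their boundaries thus takes a number of operations polynomial in the boundary lengths, however large the instances are. Two boundary functions are equal exactly when their weighted frames are equal.

Fix a number field $K$. A \emph{weighted automaton} consists of a row vector $\alpha$, square matrices $M_a$ for $a\in D$, and a column vector $\omega$, all over $K$. Its slice of length $r$ is the function $x\mapsto\alpha M_{x_1}\cdots M_{x_r}\omega$. The slice of an NFA is the indicator of its accepted words of length $r$, so a word is counted once even if it has many accepting paths. In an \emph{automatic instance}, every constraint is given by an automaton and an explicit scope, and uses the slice whose length is that of the scope.

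\begin{lem}[Compilation]\label{lem:compile}
For a slice of an NFA or a weighted automaton, evaluation and pinned search in the support take polynomial time. If the slice belongs to $\W$, its weighted frame is computable in polynomial time.
\end{lem}
\begin{proof}
Evaluation is immediate, and pinned search for an NFA is layered reachability. For a weighted automaton we use the spanning method of \cite{Tze92}. At each length, consider the vectors $\alpha M_{x_1}\cdots M_{x_i}$ of all prefixes consistent with the pins. Maintain a list of such prefixes whose vectors form a basis of the span. The next list is obtained by appending each allowed letter and discarding dependent vectors. A consistent word of nonzero weight exists exactly when the final list contains one. The last assertion follows from Lemma~\ref{lem:search}.
\end{proof}

\begin{thm}[Automatic counting]\label{thm:automatic}
Fix $D$ and $K$.
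\begin{enumerate}
\item[(a)] For each balancing permutation $\pi$, there is a polynomial-time algorithm that takes an automatic instance whose used slices lie in $\W$, together with a boundary list, and computes the weighted frame of the boundary function. The automata are part of the input.
\item[(b)] For a fixed finite set of automata, the partition function of automatic instances is in $\FP$ if the language of all slices is balanced, and is $\sharpP$-hard otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Introduce a new variable for each boundary position and equate it with the listed variable. Compile all constraints and multiply them by Proposition~\ref{prop:calculus}. Then sum out the original variables one at a time. Every number stored in an intermediate weighted frame is a value of a boundary function of a subinstance. After clearing denominators, it is a sum of at most $d^{|V|}$ algebraic integers of polynomial bit size. Its own bit size is therefore polynomial.

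(b) Combine (a), Theorem~\ref{thm:criterion}, and Corollary~\ref{cor:hard}.
\end{proof}

\begin{prop}[Deciding balance]\label{prop:decide}
For fixed $D$ and $K$, balance of the slices of finitely many weighted automata is decidable in polynomial time. For NFAs the problem is $\mathsf{PSPACE}$-complete.
\end{prop}
\begin{proof}
There are constantly many balancing permutations. For each of them, the two sides of~\eqref{eq:preserve} are computed by automata over the alphabet $D^N$. These are the $N$th tensor or product power of the given automaton and its relabelling by $\pi$. Preservation of all slices means that these two automata are equivalent. Equivalence is decidable in polynomial time for weighted automata \cite{Tze92} and in polynomial space for NFAs.

For hardness we reduce from NFA universality \cite{SM73}. Name two letters $0$ and $1$. Given an NFA for a language $U\subseteq D^*$, construct one that accepts $U11$ and all words not ending in $11$. If $U=D^*$, then all slices are constant and form a balanced language. If $w\notin U$, then the rows $w0,w1$ and the columns $0,1$ give a zero cross ratio.
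\end{proof}

We can also identify the polymorphisms that guarantee tractable counting by themselves. The operations preserving all $e$-closed relations are the term operations of $e$ \cite{Gei68}. By Lemma~\ref{lem:closure} and Theorem~\ref{thm:criterion}, the $e$-closed relations form a balanced language exactly when all coordinates of some balancing permutation are term operations of $e$. The example in \cite[Theorem~7.2]{Kal26} is unbalanced because it generates the cross ratio $1/4$.

\section{Matrix weights and graphoid automata}\label{sec:matrix}

Let $\cA$ be a finite-dimensional associative algebra with identity over $\Qbar$, and let $\cH$ be a finite set of functions $H:D^r\to\cA$ of arities $r\geq0$. An \emph{ordered instance} is a variable set with a sequence of constraints $(H_1,\mathbf v_1),\ldots,(H_q,\mathbf v_q)$. Its partition function is
\[
 Z(\cI)=\sum_{h:V\to D}H_1(h(\mathbf v_1))\cdots H_q(h(\mathbf v_q))\in\cA.
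\]
Boundary functions are defined as in~\eqref{eq:boundary}, keeping the order of the factors. We classify the problem of computing $\lambda(Z(\cI))$ for a fixed linear map $\lambda$ on $\cA$.

Let $\Ord(\cH)$ be the problem of computing $Z(\cI)$ itself when variables may also be pinned to values. A pin is a unary constraint with values $0,1\in\cA$. Call $\cH$ \emph{generating} if its values generate $\cA$ as an algebra with identity. In that case, $\Ord(\cH)$ lets us insert a bounded number of fixed elements of $\cA$ into the product. Indeed, each element is a linear combination of products of values, and a value is a constraint on fresh pinned variables.

\begin{lem}[Pinning]\label{lem:pinning}
Computing $\lambda(Z(\cI))$ over $\cH$ is polynomial-time Turing equivalent to $\Ord(\cH')$ for a generating set $\cH'$ over some finite-dimensional algebra.
\end{lem}
\begin{proof}
Replace each $H$ by $\widetilde H(x)=(H(\sigma x))_\sigma$, where $\sigma$ ranges over the permutations of $D$. Let $\widetilde\cA\subseteq\cA^{d!}$ be the algebra generated by the new values, and put $\widetilde\lambda((X_\sigma)_\sigma)=\sum_\sigma\lambda(X_\sigma)$. Write $\widetilde Z$ for the new partition function. Without pins, $\widetilde\lambda(\widetilde Z)=d!\,\lambda(Z)$.

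Consider an instance with pins, which we may assume consistent. Merge all variables pinned to $a$ into one variable $z_a$, adding a fresh variable if there are none. Then $\widetilde\lambda(\widetilde Z)$ is the image under $\lambda$ of the original sum, without pins, restricted to assignments that are injective on the $d$ variables $z_a$. M\"obius inversion over the partitions of these variables computes it with constantly many queries to the original problem.

The set $\mathfrak n$ of all $X\in\widetilde\cA$ with $\widetilde\lambda(uXv)=0$ for all $u,v\in\widetilde\cA$ is an ideal. The class of $\widetilde Z$ modulo $\mathfrak n$ determines $\widetilde\lambda(\widetilde Z)$. Conversely, this class is a fixed linear function of finitely many quantities $\widetilde\lambda(u\widetilde Zv)$, with $u,v$ products of values. These quantities are computed by pinned instances. Take for $\cH'$ the functions $\widetilde H$ modulo $\mathfrak n$.
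\end{proof}

\begin{lem}[Removing the radical]\label{lem:radical}
If $\cH$ is generating, then $\Ord(\cH)$ is polynomial-time Turing equivalent to the disjoint union of finitely many problems $\Ord(\cH_\iota)$, where each $\cH_\iota$ is generating over a full matrix algebra.
\end{lem}
\begin{proof}
The zero algebra gives a trivial problem and an empty union. Otherwise, the Wedderburn--Malcev theorem \cite{CR62} gives $\cA=\cA_1\oplus\cdots\oplus\cA_s\oplus J$. Here $J$ is an ideal with $J^\ell=0$ for some $\ell$, and the $\cA_i$ are mutually annihilating full matrix algebras whose identities $e_i$ sum to $1$. The projections $\rho_i:\cA\to\cA_i$ are homomorphisms.

Call $\iota=(i_0,\ldots,i_t)$ \emph{admissible} if $e_{i_0}Je_{i_1}\cdots Je_{i_t}\neq0$. This forces $t<\ell$. Let $\cA_\iota=\cA_{i_0}\otimes\cdots\otimes\cA_{i_t}$. Let $\cH_\iota$ consist of the functions $\rho_{i_j}\circ H$ placed in the $j$th tensor factor, for $H\in\cH$ and $0\leq j\leq t$. This set is generating. An instance over it amounts to $t+1$ constraint sequences on common variables. If $X_j(h)\in\cA$ is the product along the $j$th sequence, the required output is
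\begin{equation}\label{eq:tapes}
 Z_\iota=\sum_h\rho_{i_0}(X_0(h))\otimes\cdots\otimes\rho_{i_t}(X_t(h)).
\end{equation}

Given an instance over $\cH$, split each factor into its semisimple and radical parts and expand. Only terms with $t<\ell$ radical factors survive. Choose the positions of these factors and pin their scopes. There are polynomially many choices, and each turns the radical factors into constants $r_1,\ldots,r_t\in J$. The corresponding term is
\[
 \sum_{i_0,\ldots,i_t}\ \sum_h\rho_{i_0}(X_0(h))\,r_1\,\rho_{i_1}(X_1(h))\cdots r_t\,\rho_{i_t}(X_t(h)),
\]
where the $X_j$ are the products along the intervening segments. Inadmissible sequences contribute zero, and the others contribute linear images of~\eqref{eq:tapes}. This proves one reduction.

For the converse, pass to a longest admissible sequence containing $\iota$ as a subsequence. This loses nothing, since constraint sequences may be empty. Choose $r_j\in J$ with $e_{i_0}r_1e_{i_1}\cdots r_te_{i_t}\neq0$, and consider the multilinear map
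\[
 (X_0,\ldots,X_t)\longmapsto(e_{i_0}X_0e_{i_0})\,r_1\,(e_{i_1}X_1e_{i_1})\cdots r_t\,(e_{i_t}X_te_{i_t}).
\]
It vanishes when some $X_j$ lies in $J$, since otherwise repeating $i_j$ would give a longer admissible sequence. It therefore induces a nonzero linear map $\mu$ on $\cA_\iota$. By inserting boundedly many constants, we can compute $\mu(uZ_\iota v)$ through $\Ord(\cH)$ for any fixed pure tensors $u,v$. The elements $X$ with $\mu(uXv)=0$ for all $u,v$ form a proper ideal of the simple algebra $\cA_\iota$, and this ideal is zero. Finitely many of the computed quantities thus determine $Z_\iota$.
\end{proof}

The case of a full matrix algebra uses interpolation from matrix powers. For a complex square matrix $B$, decompose the underlying space as $V_0\oplus V_1$ so that $B$ is nilpotent on $V_0$ and invertible on $V_1$. On $V_1$ write $B=S\exp(Y)$, with $S$ diagonalizable, $Y$ nilpotent, and $SY=YS$. Let $\Gamma$ be the group generated by the eigenvalues of $S$. For a homomorphism $\chi:\Gamma\to\CC^\times$ and $z\in\CC$, let $B_{\chi,z}$ be zero on $V_0$ and $\chi(S)\exp(zY)$ on $V_1$.

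\begin{lem}[Matrix powers]\label{lem:powers}
A polynomial in the matrix entries that vanishes at $B^j$ for all $j\geq1$ vanishes at every $B_{\chi,z}$.
\end{lem}
\begin{proof}
Expanding the polynomial $Q$ gives $Q(B_{\chi,z})=\sum_{\gamma\in\Gamma}\chi(\gamma)p_\gamma(z)$, with finitely many nonzero polynomials $p_\gamma$ independent of $\chi$. For large $j$ we have $Q(B^j)=\sum_\gamma\gamma^jp_\gamma(j)$. The sequences $\gamma^jj^l$ are linearly independent on every tail, so all $p_\gamma$ vanish.
\end{proof}

For algebraic $B$, call an algebraic matrix a \emph{limit} of $B$ if it is a zero of every homogeneous polynomial that vanishes at all positive powers of $B$. The common zeros of these polynomials form a closed cone. We use the following limits.
\begin{enumerate}
\item[(L1)] The projection onto $V_1$ along $V_0$, and the matrix that is zero on $V_0$ and inverse to $B$ on $V_1$. Both have the form $B_{\chi,z}$.
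\item[(L2)] A nonzero matrix of rank less than $\dim V_1$, provided that no positive power of $B$ is scalar on $V_1$. If $Y\neq0$, take the leading coefficient of the polynomial $\exp(zY)$. If $Y=0$, some homomorphism $\nu:\Gamma\to\ZZ$ separates two eigenvalues. Put $\chi(\gamma)=w^{\nu(\gamma)}$ and take the leading coefficient of $\chi(S)$ in $w$.
\item[(L3)] The ordinary limit of $B^j$, when it exists. It is a spectral projection of $B$ and is therefore algebraic.
\end{enumerate}

Now let $\cH$ be generating over $M_n=M_n(\Qbar)$. Define $\cM$ to be the smallest class of $M_n$-valued functions that contains $\cH$, the pins, and the algebraic scalar constants, and is closed under two rules. The first rule adds boundary functions of ordered instances. For the second, let $\Lambda$ be a $\Qbar$-linear map from square matrices to functions $D^k\to M_n$. Suppose that the functions $\Lambda(B^j)$, for $j\geq1$, are boundary functions of instances over one finite subset of $\cM$, constructible in time polynomial in $j$. The rule adds $\Lambda(B')$ for every limit $B'$ of $B$.

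\begin{lem}[Interpolation]\label{lem:interpolation}
For every finite $\cH'\subseteq\cM$, the problem $\Ord(\cH')$ reduces to $\Ord(\cH)$.
\end{lem}
\begin{proof}
Scalar constants can be factored out. The members of $\cH'$ have a common finite derivation, so it suffices to eliminate the result of one rule in the presence of any finite set of other functions. A boundary function is replaced by its defining instance at the same place in the sequence.

Suppose that $\Lambda(B')$ occurs $q$ times. If all occurrences are replaced by $\Lambda(X)$, the partition function becomes a linear function of the vector $v(X)$ of monomials of degree $q$ in the entries of $X$. The length $s$ of this vector is polynomial in $q$. Since $v(BX)$ depends linearly on $v(X)$, the vectors $v(B),\ldots,v(B^s)$ span all $v(B^j)$ with $j\geq1$. Their span contains $v(B')$ by the definition of a limit. Solve for the coefficients, and combine the partition functions of the $s$ corresponding instances.
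\end{proof}

The nullary members of $\cM$ will be called \emph{constants}. They are closed under products and scalar multiples. By pinning, they include all values of all members of $\cM$. In particular, they span $M_n$.

Let $X$ be a nonzero constant of least rank. There is a constant $u$ with $\operatorname{tr}(Xu)\neq0$, so $Xu$ is not nilpotent. By (L1), there is an idempotent constant $e$ of least positive rank. Put $\mathcal E=eM_ne$. Each nonzero constant in $\mathcal E$ has the same rank as $e$ and is invertible in $\mathcal E$. By (L2), one of its positive powers is a scalar multiple of $e$. These constants thus form a group $G$ that is torsion modulo scalars.

Let $G_0\leq G$ be generated by all quotients $F(x)F(x')^{-1}$, where $F\in\cM$ has values in $\mathcal E$ and $x,x'\in\supp F$. Let $\cB\subseteq\mathcal E$ be the algebra spanned by $G_0$.

\begin{lem}[Extracting traces]\label{lem:traces}
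The algebra $\cB$ is a direct sum of full matrix algebras. Let $\varepsilon_i$ be their identities, and let $\tau_i$ be their traces, normalized by $\tau_i(\varepsilon_j)=\delta_{ij}$. If $F\in\cM$ has values in $\cB$, then the function
\[
 x\longmapsto\sum_i\tau_i(F(x))\,\varepsilon_i
\]
belongs to $\cM$.
\end{lem}
\begin{proof}
Choose finitely many elements of $G_0$ that span $\cB$, and write each as a product of quotients. For each factor $F(x)F(x')^{-1}$ in these products, take the function $y\mapsto F(y)F(x')^{-1}$ on its own variables. This function lies in $\cM$ and attains both the factor and $e$. Multiply all these functions in order. The result is a function $H\in\cM$ whose nonzero values lie in $G_0$, include $e$, and span $\cB$.

Rescale the nonzero values of $H$ to have determinant one on the range of $e$. They then generate a torsion group, since a scalar of determinant one is a root of unity. A finitely generated torsion group of complex matrices is finite, by Schur's theorem \cite{CR62}. This finite group spans $\cB$, so Maschke's theorem proves the first assertion.

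Let $H^-(y)$ be the inverse of $H(y)$ in $\mathcal E$ on $\supp H$, and zero elsewhere. Applying (L1) to the block diagonal matrix with blocks $H(y)$ shows that $H^-\in\cM$. Define a linear map on $\mathcal E$ by
\[
 \Phi(X)=\frac1{|\supp H|}\sum_yH(y)XH^-(y).
\]
It is an average of conjugations, one of which is the identity. These conjugations generate a finite group, so they are unitary for a suitable inner product on $\mathcal E\otimes\CC$. Their common fixed space is the commutant of $\cB$. If $\|\Phi(X)\|=\|X\|$, then all the conjugates in the average coincide and equal $X$. Hence $\Phi$ is a strict contraction on the orthogonal complement of the commutant. It follows that $\Phi^j$ converges to a projection $\Psi$ onto the commutant.

The map $\Phi$ preserves $\cB$ and each $\tau_i$. For $X\in\cB$, the element $\Psi(X)$ is therefore central in $\cB$ and equals $\sum_i\tau_i(X)\varepsilon_i$. Finally, $\Phi^j\circ F$ is the boundary function of an instance with $j$ nested pairs $H,H^-$ around $F$, together with scalar constants. By (L3), $\Psi\circ F\in\cM$.
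\end{proof}

Lemma~\ref{lem:traces} allows arbitrarily many scalar constraints to be placed in a single ordered product. These constraints form the languages
\[
 \cL_i=\{\tau_i\circ F:F\in\cM\text{ has values in }\cB\}.
\]

\begin{prop}[Full matrix algebras]\label{prop:simple}
Let $\cH$ be generating over $M_n$. If every $\cL_i$ is balanced, then $\Ord(\cH)$ is in $\FP$. Otherwise it is $\sharpP$-hard.
\end{prop}
\begin{proof}
Suppose that $\cL_i$ is unbalanced, and take a hard finite subset from Corollary~\ref{cor:hard}. In an instance over this subset with partition function $z$, replace each $\tau_i\circ F$ by the function in Lemma~\ref{lem:traces}. The resulting ordered partition function $Z$ satisfies $\varepsilon_iZ=z\varepsilon_i$. Lemma~\ref{lem:interpolation} gives hardness.

Suppose that all $\cL_i$ are balanced, and fix a balancing permutation for each. Since $M_n$ is simple and is spanned by constants, we can fix constants $u_l,v_l$ with $\sum_lu_lev_l=1$. Fix also a basis $(b_c)$ of $\cB$ contained in $G_0$. The bilinear form $(X,Y)\mapsto\sum_i\tau_i(XY)$ on $\cB$ is nondegenerate, so there is a dual basis $(b_c^*)$ with
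\begin{equation}\label{eq:dual}
 X=\sum_{c,i}\tau_i(Xb_c)\,b_c^*\qquad(X\in\cB).
\end{equation}
All these data, and linear extensions of the $\tau_i$ to $M_n$, are defined over one number field.

Given an instance, regard its pins as members of the constraint sequence. Let $P(x)=H_1(x^1)\cdots H_q(x^q)$, with disjoint argument lists $x^1,\ldots,x^q$. Then $Z=\sum_hP(h(\mathbf v))$, where $\mathbf v$ is the concatenation of the scopes. We have
\[
 P=\sum_{l,l'}u_l\,(e\,v_lPu_{l'}e)\,v_{l'}.
\]
It therefore suffices to compute $\sum_hF(h(\mathbf v))$ for each of the boundedly many functions $F=e\,v_lPu_{l'}e$. These belong to $\cM$ and have values in $\mathcal E$.

A linear form applied to $P(x)$ is a slice of a weighted automaton of polynomial size. Its states record the position, the initial and current matrix indices, and the letters read in the current argument list. By Lemma~\ref{lem:compile}, we can find $x^0$ with $g=F(x^0)\neq0$, or determine that $F=0$. In the first case, $Fg^{-1}\in\cM$ has values in $G_0\cup\{0\}$. By~\eqref{eq:dual},
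\[
 F(x)=\sum_{c,i}f_{c,i}(x)\,b_c^*\,g,\qquad f_{c,i}(x)=\tau_i\bigl(F(x)g^{-1}b_c\bigr).
\]
Each $f_{c,i}$ belongs to $\cL_i$ and is a linear form applied to $P(x)$, with coefficients of polynomial bit size. Theorem~\ref{thm:automatic}(a), applied to the single constraint $(f_{c,i},\mathbf v)$, computes $\sum_hf_{c,i}(h(\mathbf v))$ in polynomial time.
\end{proof}

\begin{thm}[Matrix weights]\label{thm:matrix}
Let $\cA$ be a finite-dimensional associative algebra with identity over $\Qbar$, let $\cH$ be a finite set of $\cA$-valued functions on a finite domain, and let $\lambda$ be a linear map on $\cA$. Computing $\lambda(Z(\cI))$ for ordered instances over $\cH$ is in $\FP$ or is $\sharpP$-hard.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:pinning} and~\ref{lem:radical}, the problem is equivalent to a finite disjoint union of problems covered by Proposition~\ref{prop:simple}. It is hard if one of them is hard, and is in $\FP$ if all of them are in $\FP$.
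\end{proof}

We take graphoid automata \cite{BK08} with the unitary relational semantics used in \cite[Section~6]{Kal26}. Such an automaton has a state set $D$, a relation $\delta_\sigma$ for each of finitely many edge labels $\sigma$, and two regular languages over $D$. Its input is a labelled hypergraph with ordered incidence lists and ordered input and output lists of vertices. All lists may contain repetitions. An accepting run assigns states to the vertices so that every edge satisfies its relation and the two boundary words belong to the two languages.

\begin{cor}[Graphoid automata]\label{cor:graphoid}
For every fixed graphoid automaton, counting the accepting runs on an input graph is in $\FP$ or is $\sharpP$-complete.
\end{cor}
\begin{proof}
Write DFAs for the two languages as weighted automata $(\alpha,(M_a),\omega)$ and $(\alpha',(M'_a),\omega')$. Let $\cA$ be the tensor product of the two matrix algebras. Let $\cH$ consist of the scalar indicators of the relations $\delta_\sigma$ and the unary functions $a\mapsto M_a\otimes1$ and $a\mapsto1\otimes M'_a$. Put $\lambda(X)=(\alpha\otimes\alpha')X(\omega\otimes\omega')$.

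In an ordered instance, the scalar constraints specify the edges of a graph. The occurrences of the two unary functions specify its two boundary lists. Every graph arises in this way, and $\lambda(Z)$ is its number of accepting runs. Theorem~\ref{thm:matrix} applies, and a run can be verified in polynomial time.
\end{proof}

Theorem~\ref{thm:matrix} also gives a dichotomy for counting the solutions of one equation $w(x_1,\ldots,x_k)=c$ over any fixed finite monoid. Take the monoid as the domain and its monoid algebra as $\cA$. The constraint functions are the inclusion $x\mapsto x$ and the nullary constants.

\section{Lower bounds for boundary representations}\label{sec:lower}

We return to scalar languages with arbitrary complex values. A \emph{sample representation} of size $q$ in arity $k$ assigns to each $k$-ary $f\in\gen\cF$ a list of at most $q$ pairs $(x,f(x))$ and a string of at most $q$ bits. Different functions must receive different data. The tuples $x$ may depend on $f$, and no efficiency is required.

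\begin{thm}[Few or many samples]\label{thm:samples}
A balanced language has sample representations of size $O(k^2)$. For an unbalanced language, there is $c>0$ such that sample representations have size at least $2^{ck}$ for infinitely many $k$.
\end{thm}
\begin{proof}
The first assertion follows from Theorems~\ref{thm:criterion} and~\ref{thm:weighted}. For the second, let $F$ be a generated matrix with rows indexed by $D^r$. Suppose that the rows $a,b$ give a cross ratio that is not a root of unity. For $s,n\geq1$, the function
\[
 g(x_1,\ldots,x_s)=\sum_y\prod_{i=1}^sF(x_i,y)^n\qquad(x_i\in D^r)
\]
belongs to $\gen\cF$. Let $\varphi(t)$ be its value when $t$ arguments equal $b$ and the others equal $a$. We claim that, for infinitely many $s$, there is an $n$ with
\begin{equation}\label{eq:difference}
 \varphi(0)\cdots\varphi(s)\neq0,\qquad
 \kappa:=\prod_{t=0}^s\varphi(t)^{(-1)^{s-t}\binom st}\neq1.
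\end{equation}
For fixed $s$, this is the nonvanishing of a polynomial in the numbers $F(a,y)^n$ and $F(b,y)^n$. Let $\Gamma$ be generated by the nonzero entries of the two rows. By Lemma~\ref{lem:powers} for a diagonal matrix, it suffices to obtain~\eqref{eq:difference} with each nonzero $z^n$ replaced by $\chi(z)$, for some homomorphism $\chi:\Gamma\to\CC^\times$.

Let $B_a,B_b$ be the two row supports, which intersect. If they differ, take $\chi=1$ and $s$ even. Then all $\varphi(t)$ are positive and
\[
 \kappa=|B_a|\,|B_b|/|B_a\cap B_b|^2>1.
\]
If they agree, choose a homomorphism $\nu:\Gamma\to\ZZ$ that is nonzero on the cross ratio. The integers $X_y=\nu(F(b,y))-\nu(F(a,y))$, for $y\in B_a$, are not all equal. Take $\chi(z)=\exp(\epsilon\nu(z))$ with $\epsilon>0$. All $\varphi(t)$ are positive, and $\log\kappa$ is the $s$th finite difference of $\log\varphi$. The mean value theorem for finite differences gives
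\[
 \lim_{\epsilon\to0}\epsilon^{-s}\log\kappa=\psi^{(s)}(0),\qquad
 \psi(u)=\log\sum_{y\in B_a}\exp(uX_y).
\]
The function $\psi$ is real analytic, strictly convex, and of at most linear growth. It is not a polynomial, so $\psi^{(s)}(0)\neq0$ for infinitely many $s$. This proves the claim.

Fix such $s,n$. For a family $\mathcal S$ of $s$-element subsets of $\{1,\ldots,2s\}$, put
\[
 f_{\mathcal S}(x_1,\ldots,x_{2s})=\prod_{S\in\mathcal S}g\bigl((x_i)_{i\in S}\bigr).
\]
This is a generated function of arity $k=2sr$. Let $x^U$ have $b$ at the positions in $U$ and $a$ elsewhere. For an $s$-element set $S_0$, consider
\[
 \prod_{U\subseteq S_0}f_{\mathcal S}(x^U)^{(-1)^{s-|U|}}.
\]
A factor indexed by $S\neq S_0$ is independent of some position in $S_0$ and cancels. The product therefore equals $\kappa$ if $S_0\in\mathcal S$, and equals $1$ otherwise. We have constructed $2^{\binom{2s}s}$ different functions.

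By symmetry, $g$ takes at most $(s+1)^{d^r}$ values. Each value of each $f_{\mathcal S}$ is a product of at most $4^s$ of these. All the functions thus take their values in one set of size $2^{s^{O(1)}}$. Representations of size $q$ distinguish at most $2^{qs^{O(1)}}$ of them, so $q\geq\binom{2s}s/s^{O(1)}$.
\end{proof}

The quadratic bound is optimal. The Boolean function $(-1)^{xy}$ generates only functions $c\,1_R\,i^{Q}$, where $R$ is affine and $Q$ is a quadratic polynomial with even cross terms \cite{CLX14}. All their cross ratios are $\pm1$, so the language is balanced. It generates the $2^{\binom k2}$ functions $(-1)^{\sum_{i<j}a_{ij}x_ix_j}$. These have full support and values $\pm1$, so a test set depending only on the support needs at least $\binom k2$ tuples.

\section{Concluding remarks}

For automatic constraints, balance determines both the complexity of counting and the size of boundary representations. A balancing permutation plays the part for multiplicities that an edge operation plays for supports in the few-subpowers algorithm \cite{IMMVW10}. The algorithm uses a constraint description only through evaluation and pinned search, so it applies to any representation that supports these two operations.

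For matrix weights, the criterion is balance of the trace languages $\cL_i$. These languages are infinite even when the original language is finite, which is why the proof needs the automatic counting theorem. Their definition uses an idempotent of least rank in $\cM$. We have not given a procedure for finding this idempotent, and we claim decidability only for the criterion of Theorem~\ref{thm:automatic}.

Two other questions remain. The exponent in Theorem~\ref{thm:weighted} grows with the domain, and we do not know whether weighted frames can be evaluated with an absolute exponent. Our arguments also use characteristic zero, both in Lemma~\ref{lem:affine} and in the averaging of Lemma~\ref{lem:traces}. They do not classify counting modulo a prime.

\end{document}
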